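\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\fR{\mathbf{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bM{\mathbb{M}}
\newcommand\bE{\mathbb{E}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cN{\mathcal{N}}

\begin{document}

\title[Littlewood-Paley inequality for rough operators]
{Sharp conditions for the parabolic Littlewood-Paley inequality for rough time-dependent operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 42B15, 60H15, 60G51, 47G30}
\keywords{Parabolic Littlewood-Paley inequality, rough symbols, additive processes, stochastic maximal regularity}

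\begin{abstract}
We show that, for two large classes of time-dependent operators, the parabolic Littlewood-Paley inequality in $L_q(L_p)$ is equivalent to an elementary $L_2$ condition on the symbol. The first class consists of all translation invariant operators of L\'evy type. No smoothness, scaling or upper bound is assumed, and the best constant is determined up to a factor independent of the dimension. The second class consists of operators of arbitrary order whose symbols have dyadic pieces that are H\"older continuous $L_r$-multipliers for some $r>p$. For time-independent symbols the multiplier condition is necessary up to the endpoint. In particular, the $\lfloor d/2\rfloor+2$ derivatives required by Kim, Kim and Lim, later reduced to $\lfloor d/2\rfloor+1$, can be replaced by H\"older-Zygmund smoothness of order $\sigma$ if and only if $\sigma>d(1/2-1/p)$.
\end{abstract}

\maketitle

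\section{Introduction}

The Littlewood-Paley function $(\int_0^\infty|\sqrt{-\Delta}\,e^{t\Delta}g|^2dt)^{1/2}$ is bounded on $L_p(\fR^d)$ for $1<p<\infty$. Krylov \cite{Kr} found a version of this fact in which the function also depends on time: if $p\ge2$ and $H$ is a Hilbert space, then
\begin{equation}\label{krylov}
\Big\|\Big(\int_{-\infty}^t|\sqrt{-\Delta}\,e^{(t-s)\Delta}f(s)|_H^2\,ds\Big)^{1/2}\Big\|_{L_p(\fR^{d+1})}\le N\|f\|_{L_p(\fR^{d+1},H)}.
\end{equation}
Replace $\Delta$ by an operator $A(t)$ with symbol $\psi(t,\xi)$, and put
\begin{equation}\label{defm}
m(t,s,\xi):=\exp\int_s^t\psi(v,\xi)\,dv .
\end{equation}
We measure regularity by a function $\phi(\xi)\ge0$. The inequality corresponding to \eqref{krylov} is
\begin{equation}\label{LP}
\Big\|\Big(\int_{-\infty}^t|\phi(D)^{1/2}m(t,s,D)f(s)|_H^2\,ds\Big)^{1/2}\Big\|_{L_q(\fR;L_p(\fR^d))}\le N\|f\|_{L_q(\fR;L_p(\fR^d,H))}.
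\end{equation}
I.~Kim, K.-H.~Kim and S.~Lim \cite[Theorem 2.5]{KKL} proved \eqref{LP} for $p=q\ge2$ and $\phi=|\xi|^\gamma$, $\gamma>0$, under the conditions
\begin{equation}\label{old}
\Re\psi(t,\xi)\le-\nu|\xi|^\gamma,\qquad |D_\xi^\alpha\psi(t,\xi)|\le\nu^{-1}|\xi|^{\gamma-|\alpha|}\quad\big(|\alpha|\le\lfloor d/2\rfloor+2\big).
\end{equation}
For $p=q=2$, Plancherel's theorem shows that one needs only
\begin{equation}\label{C0}
C_0:=\sup_{s\in\fR,\ \xi\ne0}\int_s^\infty\phi(\xi)|m(t,s,\xi)|^2\,dt<\infty .
\end{equation}
We ask what has to be added to \eqref{C0} when $p,q>2$, and obtain the following answers.

\begin{itemize}
\item[(a)] If $A(t)$ is of L\'evy type, nothing has to be added. For $\phi$ any positive power of a symmetric L\'evy exponent, the best constant in \eqref{LP} is comparable to $\sqrt{C_0}$, uniformly in the operator and the dimension (Theorem \ref{levythm}).
\item[(b)] For a dissipative operator of arbitrary order $\gamma$, it is enough that the dyadic pieces of $\psi$ be $L_r$-multipliers for some $r>p$ and be H\"older continuous with some positive exponent. An arbitrary operator of L\'evy type may be added (Theorem \ref{mainthm}).
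\item[(c)] For time-independent H\"older continuous symbols, the multiplier condition in (b) is necessary up to the endpoint. The exact amount of smoothness that can replace $\lfloor d/2\rfloor+2$ in \eqref{old} is ``more than $d(1/2-1/p)$'' (Corollary \ref{holdercor} and Theorem \ref{sharpthm}).
\end{itemize}
Result (b) rests on a theorem for general kernels that requires no regularity in time (Theorem \ref{kerthm}). It applies, for instance, to $(-\Delta)^n\mathcal L(t)$, where $\mathcal L(t)$ is a stable-like operator whose jump measure may be purely atomic. In \cite[Corollary 2.8]{KKL} the jump measure must have a homogeneous density with $\lfloor d/2\rfloor+2$ derivatives.

The main use of \eqref{LP} is in stochastic PDE. Let $w^j$ be independent Wiener processes, let $f=(f^j)$ be predictable and $\ell_2$-valued, and let $A(t)$ be nonrandom. The mild solution of
$$
du=A(t)u\,dt+\sum_jf^j\,dw^j_t,\qquad u(0)=0,
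$$
is $u(t)=\sum_j\int_0^tm(t,s,D)f^j(s)\,dw^j_s$. The Burkholder-Davis-Gundy inequality turns \eqref{LP} with $p=q$ into the maximal regularity estimate
$$
\bE\int_0^\infty\|\phi(D)^{1/2}u(t)\|_{L_p}^p\,dt\le N\,\bE\int_0^\infty\|f(t)\|^p_{L_p(\fR^d,\ell_2)}\,dt,
$$
which therefore holds for the operators in (a) and (b) whenever $C_0<\infty$.

\vspace{2mm}

We now compare these results with earlier ones. For symbols of arbitrary order, the weakest smoothness assumption we know of is that of Kim and Kim \cite{KK}. They deduced from a stochastic H\"ormander condition that $\lfloor d/2\rfloor+1$ derivatives suffice in \eqref{old}. (They also state an integrated form of these bounds, which we do not attempt to cover.) Variants for smooth symbols are given in \cite{JK}, and weighted and operator-valued theories in \cite{PV,LV}. Van Neerven, Veraar and Weis \cite{NVW} treat time-independent operators with a bounded $H^\infty$-calculus of angle less than $\pi/2$. This includes the special case $\psi(t,\xi)=-\phi(\xi)$ of (a). For abstract operators no characterization of stochastic maximal regularity is known, see \cite{LNVW}.

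For non-local operators, \eqref{LP} was proved in \cite{MP} for stable-like kernels, in \cite{KKK} for Bernstein functions of $-\Delta$ with weak scaling, and in \cite{MPh1,MPh2} for nondegenerate scalable or O-regularly varying L\'evy measures. Results on deterministic equations commonly assume that the L\'evy measure dominates a fixed nondegenerate one \cite{Zh,CK}. Dong and Ryu \cite{DR} recently removed this assumption for time-dependent measures that satisfy upper and lower bounds of one fixed order in $(0,2)$. None of these structural conditions appears in (a), and the operators of \cite{DR} are allowed as $\mathcal L(t)$ above.

\vspace{2mm}

The proofs decompose the operator according to the size of $(t-s)\phi(\xi)$. Condition \eqref{C0} makes the pieces decay rapidly in $L_2$. In $L_q(L_p)$ we then need only polynomial bounds, which require no ellipticity, and interpolation makes the pieces summable. Several ingredients are borrowed. Summation by interpolation with $L_2$ is the method of Duoandikoetxea and Rubio de Francia \cite{DRdF}. The random translation in Lemma \ref{shear} is a known device, see \cite{KP,Zh}. The duality argument in Lemma \ref{auto} follows \cite{NVW}. Lemma \ref{loglemma} adapts to parabolic square functions the localization principle for Fourier multipliers of Carbery \cite{Ca} and Seeger \cite{Se}, and uses Seeger's splitting of the sharp function into three ranges of scales.

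\vspace{2mm}

We close the introduction with notation. The Hilbert space $H$ is taken to be complex and separable, which is no loss, and its norm is written $|\cdot|$. We write $\|\cdot\|_p$ for the norm of $L_p(\fR^d)$ and $\|\cdot\|_{q,p}$ for that of $L_q(\fR;L_p(\fR^d))$, for scalar and $H$-valued functions alike. Throughout, $\tau:=t-s$. We put $\cF g(\xi)=\int e^{-ix\cdot\xi}g(x)dx$ and $b(D)g=\cF^{-1}(b\,\cF g)$. The norm of $b(D)$ on $L_r(\fR^d)$ is $\|b\|_{M_r}$, where $M_\infty$ consists of the Fourier transforms of finite measures. For $\delta\in(0,1)$,
$$
\|b\|_{M_r^\delta}:=\|b\|_{M_r}+\|b\|_{C^\delta},\qquad \|b\|_{C^\delta}:=\sup|b|+\sup_{\xi\ne\xi'}\frac{|b(\xi)-b(\xi')|}{|\xi-\xi'|^\delta}.
$$
The H\"older-Zygmund space $B^\sigma_{\infty,\infty}$ is denoted by $\cC^\sigma$. The uncentered maximal operators in $t$ and in $x$ are $\bM_t$ and $\bM_x$. We fix a smooth $\eta\ge0$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_{n\in\bZ}\eta(2^{-n}\xi)=1$ for $\xi\ne0$. Then $\tilde\eta:=\eta(2\,\cdot)+\eta+\eta(\cdot/2)$ equals $1$ on the support of $\eta$. The letter $N$ stands for constants that may change from line to line.

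\section{Main results}

Let $k(t,s,\xi)$, $s<t$, be a Borel function that is polynomially bounded in $\xi$ for each $(t,s)$. For $f\in C_0^\infty(\fR^{d+1},H)$ set
$$
\cG_kf(t,x):=\Big(\int_{-\infty}^t|k(t,s,D)f(s)(x)|^2\,ds\Big)^{1/2}.
$$
Let $\cN_{q,p}(k)\in[0,\infty]$ be the best constant in $\|\cG_kf\|_{q,p}\le N\|f\|_{q,p}$. We call $(q,p)$ \emph{admissible} if $p,q\in(2,\infty)$ or $p=q=2$. In the two assumptions below, $\gamma>0$, $r\in(2,\infty]$ and $\delta\in(0,1)$.

\begin{assumption}\label{keras}
The function $k$ satisfies
$$
\Lambda:=\sum_{n\in\bZ}\ \sup_{s<t}\ \tau^{1/2}\big\|\eta(\cdot)\,k(t,s,2^n\tau^{-1/\gamma}\,\cdot)\big\|_{M_r^\delta}<\infty .
$$
\end{assumption}

\begin{thm}\label{kerthm}
Let Assumption \ref{keras} hold, and let $(q,p)$ be admissible with $p<r$. Then $\cN_{q,p}(k)\le N(d,\gamma,p,q,r,\delta)\,\Lambda$.
\end{thm}

The relation to the kernel theorem of \cite{KKL} is explained in Remark \ref{compare}.

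By a \emph{symbol} we mean a Borel function $\psi(t,\xi)$ on $\fR^{d+1}$ that is locally integrable in $t$ for each $\xi$. It is \emph{of L\'evy type} if, for all $s<t$, the function $m(t,s,\cdot)$ in \eqref{defm} is the characteristic function of a probability measure. This is the case for
\begin{equation}\label{LK}
\ell(t,\xi)=i\mathsf b(t)\cdot\xi-\mathsf a(t)\xi\cdot\xi+\int_{\fR^d}\big(e^{iy\cdot\xi}-1-iy\cdot\xi\,I_{|y|\le1}\big)\,\mu_t(dy)
\end{equation}
whenever the coefficients are measurable in $t$, the matrix $\mathsf a(t)$ is symmetric and nonnegative, $\mu_t\ge 0$, and $|\mathsf a(t)|+|\mathsf b(t)|+\int(1\wedge|y|^2)\mu_t(dy)$ is locally integrable.

\begin{assumption}\label{symas}
We have $\psi=\psi_0+\psi_1$, where $\psi_0$ is any symbol of L\'evy type (possibly zero), and $\psi_1$ is a symbol with $\Re\psi_1\le0$ and
\begin{equation}\label{intcond}
\Big\|\eta(\cdot)\int_s^t\psi_1(v,R\,\cdot)\,dv\Big\|_{M_r^\delta}\le\Lambda\qquad\text{whenever } R>0,\ 0<t-s\le R^{-\gamma}.
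\end{equation}
\end{assumption}

Condition \eqref{intcond} holds in particular if
\begin{equation}\label{ptcond}
\sup_{t\in\fR,\,R>0}\|R^{-\gamma}\eta(\cdot)\psi_1(t,R\,\cdot)\|_{M_r^\delta}\le\Lambda .
\end{equation}
The next two theorems are our main results. In both, $m$ and $C_0$ are given by \eqref{defm} and \eqref{C0}.

\begin{thm}\label{mainthm}
Let Assumption \ref{symas} hold, let $\phi(\xi)=|\xi|^\gamma$, and let $(q,p)$ be admissible with $p<r$. Then \eqref{LP} holds if and only if $C_0<\infty$. In that case
$$
\cN_{q,p}(\phi^{1/2}m)\le N(d,\gamma,p,q,r,\delta,\Lambda,C_0).
$$
\end{thm}

\begin{thm}\label{levythm}
Let $\psi$ be any symbol of L\'evy type. Let $\phi=\lambda^a$, where $a>0$ and $-\lambda(\xi)$ is any real time-independent symbol of L\'evy type. Then for every admissible $(q,p)$,
$$
\tfrac13\sqrt{C_0}\le\cN_{q,p}(\phi^{1/2}m)\le N(p,q,a)\sqrt{C_0}.
$$
The constant $N(p,q,a)$ does not depend on $d$, $\psi$ or $\lambda$.
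\end{thm}

\begin{remark}
(i) If $\Re\psi(t,\xi)\le-\nu\phi(\xi)$, then $C_0\le1/(2\nu)$. So for operators of L\'evy type the first condition in \eqref{old} alone gives \eqref{LP}, with $\lambda=|\xi|^2$ and $a=\gamma/2$. One may equally take $\phi=\log(1+|\xi|^2)$, or $\phi=\sum_i|\xi^i|^{\alpha_i}$ with $\alpha_i\in(0,2]$.

(ii) Condition \eqref{C0} allows $A(t)$ to be degenerate at every time. Let $\xi=(\xi',\xi'')\in\fR^{2n}$, $\alpha\in(0,2]$, $\psi=-|\xi'+t\xi''|^\alpha$ and $\phi=|\xi''|^{\alpha/(1+\alpha)}$. Then $|m|\le\exp(-c_\alpha(\tau\phi)^{1+\alpha})$. Thus Theorem \ref{levythm} gives the gain of regularity familiar from kinetic equations, with a constant independent of $n$.
\end{remark}

The last theorem shows that the multiplier hypothesis in Theorem \ref{mainthm} is the right one.

\begin{thm}\label{sharpthm}
Let $\gamma>0$, $\phi=|\xi|^\gamma$ and $q\in(2,\infty)$. For a time-independent symbol $\psi$ write $\psi_R:=R^{-\gamma}\psi(R\,\cdot)$.

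(i) Suppose $\Re\psi\le0$ and $\sup_R\|\eta\psi_R\|_{C^\delta}<\infty$ for some $\delta\in(0,1)$. Let $r\in(2,\infty]$. Then \eqref{LP} holds for all $p\in(2,r)$ if and only if $\Re\psi\le-\nu|\xi|^\gamma$ for some $\nu>0$ and $\sup_R\|\eta\psi_R\|_{M_p}<\infty$ for all $p\in(2,r)$.

(ii) Let $p\in(2,\infty)$ and $\sigma=d(1/2-1/p)$. There is a real symbol $\psi(\xi)\le-|\xi|^\gamma/2$ with $\sup_R\|\eta\psi_R\|_{\cC^\sigma}<\infty$ for which \eqref{LP} fails.
\end{thm}

We make no claim about the endpoint $p=r$ in Theorem \ref{mainthm}, nor about the necessity of \eqref{intcond} for time-dependent symbols. Theorem \ref{kerthm} is proved in Section \ref{seck}, Theorems \ref{mainthm} and \ref{levythm} in Section \ref{secm}, and Theorem \ref{sharpthm} in Section \ref{secs}. We first give two applications of Theorem \ref{mainthm}.

\begin{corollary}\label{holdercor}
Let $(q,p)$ be admissible and $\sigma>d(1/2-1/p)$. Suppose that
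$$
\Re\psi_1(t,\xi)\le-\nu|\xi|^\gamma,\qquad \sup_{t,R}\|R^{-\gamma}\eta(\cdot)\psi_1(t,R\,\cdot)\|_{\cC^\sigma}\le\nu^{-1}.
$$
Then \eqref{LP} holds with $\phi=|\xi|^\gamma$ and $\psi=\psi_0+\psi_1$, for every $\psi_0$ of L\'evy type, with $N=N(d,\gamma,p,q,\sigma,\nu)$. In particular, $\sigma=d/2$ suffices for all admissible $(q,p)$.
\end{corollary}

\begin{proof}
Choose $r\in(p,\infty)$ with $\sigma>d(1/2-1/r)$, and $0<\delta<\sigma\wedge1$. Let $b$ be supported in $\{|\xi|\le2\}$ with $\|b\|_{\cC^\sigma}\le1$. By the description of Besov spaces through differences, $b$ is also bounded in $B^\sigma_{2,\infty}$. Its dyadic decomposition $b=\sum_{i\ge0}b_i$ therefore satisfies $\|b_i\|_\infty+\|b_i\|_2\le N2^{-i\sigma}$, and $\cF^{-1}b_i$ is supported in $\{|x|\le2^{i+1}\}$. By the Riesz-Thorin theorem and the Cauchy-Schwarz inequality,
$$
\|b_i\|_{M_r}\le\|b_i\|_\infty^{2/r}\|\cF^{-1}b_i\|_1^{1-2/r}\le N2^{-i\sigma+id(1/2-1/r)}.
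$$
Summing gives the classical bound $\|b\|_{M_r^\delta}\le N$. Hence \eqref{ptcond} holds. Since $C_0\le1/(2\nu)$, Theorem \ref{mainthm} applies.
\end{proof}

This contains \cite[Theorem 2.5]{KKL}: a symbol given for $t>0$ can be extended by $-|\xi|^\gamma$. The next corollary goes beyond what smoothness alone can give.

\begin{corollary}\label{roughcor}
Let $\gamma>0$ and $\alpha\in(0,2]$. Let $\ell$ be of the form \eqref{LK} with $\Re\ell(t,\xi)\le-\nu|\xi|^\alpha$ and $|\ell(t,\xi)|\le\nu^{-1}|\xi|^\alpha$. Then \eqref{LP} holds with $\psi=|\xi|^{\gamma-\alpha}\ell(t,\xi)$ and $\phi=|\xi|^\gamma$ for all admissible $(q,p)$, with $N=N(d,\gamma,\alpha,p,q,\nu)$.
\end{corollary}

\begin{proof}
Fix $t$ and $R$. The function $l:=R^{-\alpha}\ell(t,R\,\cdot)$ has the form \eqref{LK} with some triple $(\mathsf a,\mathsf b,\mu)$, and $|l(\xi)|\le\nu^{-1}|\xi|^\alpha$. Averaging $-\Re l$ over the unit ball gives $|\mathsf a|+\int(1\wedge|y|^2)\,d\mu\le N$. The bound for $\Im l$ on the unit ball then gives $|\mathsf b|\le N$. By Taylor's formula,
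$$
\|\eta l\|_{M_\infty}=\|l(D)\cF^{-1}\eta\|_1\le N\|\cF^{-1}\eta\|_{W^2_1}\le N .
$$
Next,
$$
l(\xi+h)-l(\xi)-l(h)=-2\mathsf a\xi\cdot h+\int(e^{iy\cdot\xi}-1)(e^{iy\cdot h}-1)\,\mu(dy).
$$
By the Cauchy-Schwarz inequality the right side is at most $2|\Re l(\xi)|^{1/2}|\Re l(h)|^{1/2}$ in absolute value. Hence $|l(\xi+h)-l(\xi)|\le N|h|^{\alpha/2}$ for $|\xi|,|h|\le4$. Multiplying $\eta l$ by the test function $\tilde\eta|\xi|^{\gamma-\alpha}$, we obtain \eqref{ptcond} for $\psi_1=\psi$, with $r=\infty$ and $\delta=\alpha/4$. Again $C_0\le1/(2\nu)$.
\end{proof}

\section{Some preliminary estimates}

We use the following known results.

\begin{itemize}
\item[(F1)] (See \cite{Gr}.) $M_r$ is a Banach algebra, and $M_r=M_{r'}$. Its norm is invariant under translations, dilations and complex conjugation, and is unchanged when $b(D)$ acts on $H$-valued functions. If $2\le p<r\le\infty$ and $1/p=\theta/2+(1-\theta)/r$, then $\|b\|_\infty\le\|b\|_{M_p}\le\|b\|_\infty^\theta\|b\|_{M_r}^{1-\theta}$.
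\item[(F2)] (Littlewood-Paley, see \cite{Gr}.) If $\zeta\in C_0^\infty(\fR^d\setminus\{0\})$ and $1<p<\infty$, then $(\sum_j|\zeta(2^jD)g|^2)^{1/2}$ and $(\int_0^\infty|\zeta(vD)g|^2dv/v)^{1/2}$ have $L_p$-norm at most $N(d,p,\zeta)\|g\|_p$.
\item[(F3)] (Stein \cite[Chapter IV]{St}.) If $P_v$ is a symmetric diffusion semigroup, $n\ge1$ is an integer and $1<p<\infty$, then
$$
\Big\|\Big(\int_0^\infty|v^n\partial_v^nP_vg|^2\,\frac{dv}v\Big)^{1/2}\Big\|_p\le N(p,n)\|g\|_p .
$$
\item[(F4)] (Fefferman-Stein \cite{FS1,FS2}.) For $\alpha,\beta\in(1,\infty)$ and any $\sigma$-finite measure space $Y$, the operator $\bM_t$ has norm at most $N(\alpha,\beta)$ on $L_\alpha(\fR;L_\beta(Y))$. If $g\in L_2(\fR^d)$ and $2\le p<\infty$, then $\|g\|_p\le N(d,p)\|g^\sharp\|_p$. Here $g^\sharp(x):=\sup_{Q\ni x}\inf_c|Q|^{-1}\int_Q|g-c|$, and $Q$ runs over balls.
\end{itemize}
By Khintchine's inequality, (F2) and (F3) extend to $H$-valued $g$ at the cost of a factor $N(p)$.

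\begin{lemma}\label{basic}
(i) $\cN_{2,2}(k)^2\le\sup_{s,\,\xi\ne0}\int_s^\infty|k(t,s,\xi)|^2dt$.

(ii) Let $\theta\in(0,1)$, $p_1,q_1\in(2,\infty)$ and
\begin{equation}\label{theta}
\frac1p=\frac\theta2+\frac{1-\theta}{p_1},\qquad\frac1q=\frac\theta2+\frac{1-\theta}{q_1}.
\end{equation}
Then $\cN_{q,p}(k)\le\cN_{2,2}(k)^\theta\,\cN_{q_1,p_1}(k)^{1-\theta}$.

(iii) Let $k=\int k_u\,\pi(du)$ for $\xi\ne0$, where $\pi$ is a $\sigma$-finite measure and $\int|k_u|\,\pi(du)$ is polynomially bounded in $\xi$. If $\cN_{q,p}(k_u)\le c(u)$, then $\cN_{q,p}(k)\le\int c\,d\pi$.

(iv) If each $k(t,s,\cdot)$ is bounded, then $\|\cG_kf\|_{q,p}\le\cN_{q,p}(k)\|f\|_{q,p}$ for all bounded measurable $f$ with compact support.
\end{lemma}

\begin{proof}
Part (i) follows from the theorems of Plancherel and Fubini. Part (ii) is complex interpolation for the linear map $f\mapsto I_{s<t}k(t,s,D)f(s)(x)$, with values in $L_q(dt;L_p(dx;L_2(ds;H)))$. Part (iii) is Minkowski's inequality.

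For (iv), take $f_n\in C_0^\infty$ with $\|f_n-f\|_{q,p}\to0$ and $\sum_n\|f_n-f\|_{2,2}^2<\infty$. For almost every $s$ and every $t>s$ we have $\sum_n\|k(t,s,D)(f_n-f)(s)\|_2^2<\infty$. So $k(t,s,D)f_n(s)\to k(t,s,D)f(s)$ almost everywhere, and Fatou's lemma applies.
\end{proof}

A factor of L\'evy type never increases the constant.

\begin{lemma}\label{shear}
Let $\psi_0$ be of L\'evy type and $m_0(t,s,\xi)=\exp\int_s^t\psi_0(v,\xi)dv$. If each $k(t,s,\cdot)$ is bounded, then $\cN_{q,p}(m_0k)\le\cN_{q,p}(k)$.
\end{lemma}

\begin{proof}
Let $f\in C_0^\infty(\fR^{d+1},H)$ vanish for $s\le s_0$. The probability measures with characteristic functions $m_0(t,s,\cdot)$ satisfy the Chapman-Kolmogorov equations. By L\'evy's continuity theorem they are weakly continuous in $(s,t)$. Hence there is a process $(X_t)_{t\ge s_0}$ with c\`adl\`ag paths such that $\bE e^{i\xi\cdot(X_t-X_s)}=m_0(t,s,\xi)$, see \cite[Theorems 9.7 and 11.5]{Sa}.

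Put $f^X(s,x):=f(s,x-X_s)$ for $s\ge s_0$, and $f^X:=0$ for $s<s_0$. For each path, $f^X$ is bounded and compactly supported, and $\|f^X\|_{q,p}=\|f\|_{q,p}$. For $s_0\le s<t$,
$$
(m_0k)(t,s,D)f(s)(x)=\bE\big[k(t,s,D)f^X(s)(x+X_t)\big].
$$
By Minkowski's inequality, $\cG_{m_0k}f(t,x)\le\bE\,\cG_kf^X(t,x+X_t)$. The shift by $X_t$ preserves $\|\cdot\|_{q,p}$, so Lemma \ref{basic}(iv) finishes the proof.
\end{proof}

The next lemma passes from elliptic to parabolic square functions.

\begin{lemma}\label{auto}
Let $p,q\in(2,\infty)$. Let $\omega^*(v,\xi)$ be a bounded Borel function such that
$$
\Big\|\Big(\int_0^\infty|\omega^*(v,D)g|^2\frac{dv}v\Big)^{1/2}\Big\|_p\le E\|g\|_p,\qquad g\in C_0^\infty(\fR^d,H).
$$
Put $\omega(\tau,\xi):=\tau^{-1}\int_0^\tau\omega^*(v,\xi)dv$ and $k(t,s,\xi):=\tau^{-1/2}\omega(\tau,\xi)$. Then $\cN_{q,p}(k)\le N(p,q)E$.
\end{lemma}

\begin{proof}
Let $F(v,s,x):=|\omega^*(v,D)f(s)(x)|^2$. By Jensen's inequality,
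$$
\cG_kf(t,x)^2\le\int_0^\infty\tau^{-2}\int_0^\tau F(v,t-\tau,x)\,dv\,d\tau .
$$
Hence for $h\ge0$,
$$
\iint(\cG_kf)^2h\,dx\,dt\le\iint\int_0^\infty F(v,s,x)\Big[v\int_v^\infty h(s+\tau,x)\frac{d\tau}{\tau^2}\Big]\frac{dv}v\,dx\,ds .
$$
Splitting $(v,\infty)$ dyadically shows that the bracket is at most $4\,\bM_th(s,x)$. By H\"older's inequality and (F4), the right side is at most
$$
4E^2\|f\|_{q,p}^2\,\|\bM_th\|_{(q/2)',(p/2)'}\le N(p,q)E^2\|f\|_{q,p}^2\,\|h\|_{(q/2)',(p/2)'}.
$$
The claim follows by duality.
\end{proof}

We now show that \eqref{C0} forces exponential decay, by the usual argument behind Datko's theorem, and that it is necessary for \eqref{LP}.

\begin{lemma}\label{C0lemma}
Let $m$ be given by \eqref{defm}. Suppose that $|m|\le1$ and that $m(t,s,\cdot)$ is continuous on $\fR^d\setminus\{0\}$. Let $\phi\ge0$ be continuous and polynomially bounded.

(i) If $0<C_0<\infty$, then $|m(t,s,\xi)|^2\le e\exp\big(-\tau\phi(\xi)/(eC_0)\big)$ for $\xi\ne0$.

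(ii) $C_0\le9\,\cN_{q,p}(\phi^{1/2}m)^2$ for every admissible $(q,p)$.
\end{lemma}

\begin{proof}
Fix $\xi\ne0$ with $\phi=\phi(\xi)>0$, and drop $\xi$ from the notation. Since $m(t,s)=m(t,v)m(v,s)$ and $|m|\le1$, the number $|m(t,s)|$ does not increase when the interval $[s,t]$ is enlarged.

(i) By this monotonicity, $l\phi|m(s+l,s)|^2\le C_0$ for all $s$ and all $l>0$. With $l=eC_0/\phi$ we get $|m(s+l,s)|^2\le e^{-1}$. Hence $|m(t,s)|^2\le e^{-\lfloor\tau/l\rfloor}$.

(ii) Let $k=\phi^{1/2}m$ and assume $\cN:=\cN_{q,p}(k)<\infty$. Take test functions $h$ and $\chi\ne0$, and let $f$ be $h(s)e^{ix\cdot\xi}\chi(\varepsilon x)$ times a unit vector. As $\varepsilon\to0$,
$$
|k(t,s,D)f(s)(x/\varepsilon)|=\big|h(s)\,\cF^{-1}[k(t,s,\xi+\varepsilon\,\cdot)\cF\chi](x)\big|\to|h(s)k(t,s,\xi)\chi(x)| .
$$
Rescaling in $x$ and using Fatou's lemma, we obtain
$$
\Big\|\Big(\int_{-\infty}^t\phi\,|m(t,s)h(s)|^2ds\Big)^{1/2}\Big\|_{L_q(\fR)}\le\cN\|h\|_{L_q(\fR)} .
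$$
Let $h$ decrease to the indicator of $[s_0,s_0+l]$, and keep only $t\in(s_0+l,s_0+2l)$. This gives $l\phi|m(s_0+2l,s_0)|^2\le\cN^2$ for all $s_0$ and $l$. With $l=e\cN^2/\phi$ it follows that
$$
\int_s^\infty\phi|m(t,s)|^2dt\le2l\phi\sum_{j\ge0}e^{-j}=\frac{2e}{1-e^{-1}}\,\cN^2\le9\cN^2 .
$$
Now take the supremum over $s$ and $\xi$.
\end{proof}

Fix a smooth probability density $\varrho$ supported in $\{|\xi|\le1/4\}$, and write $b^{(\varepsilon)}:=b*\varepsilon^{-d}\varrho(\cdot/\varepsilon)$.

\begin{lemma}\label{explemma}
Let $2\le p<r\le\infty$, $1/p=\vartheta/2+(1-\vartheta)/r$ and $\delta\in(0,1)$. Let $b$ be supported in $\{|\xi|\le4\}$ with $\|b\|_{M_r^\delta}\le B$.

(i) For $0<\varepsilon\le1$,
$$
\|b-b^{(\varepsilon)}\|_{M_p}\le2B\varepsilon^{\delta\vartheta},\qquad\|b^{(\varepsilon)}\|_{C^{d+1}}\le N(d)B\varepsilon^{-d-1}.
$$

(ii) If $\Re b\le0$, then $\|e^b\|_{M_p^\delta}\le N(1+B)^\beta$, where $N$ and $\beta$ depend only on $d,p,r,\delta$.
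\end{lemma}

\begin{proof}
We have $\|b-b^{(\varepsilon)}\|_\infty\le B\varepsilon^\delta$, and $\|b-b^{(\varepsilon)}\|_{M_r}\le2B$ by translation invariance. So the first bound in (i) follows from (F1). The second follows by differentiating $\varrho$.

For (ii) take $\varepsilon=(1+B)^{-1/(\delta\vartheta)}$. Since $M_p$ is a Banach algebra, $\|\exp(b-b^{(\varepsilon)})\|_{M_p}\le e^2$. The function $\exp(b^{(\varepsilon)})-1$ is supported in $\{|\xi|\le5\}$. Because $\Re b^{(\varepsilon)}\le0$, its $C^{d+1}$-norm is at most $N(1+B\varepsilon^{-d-1})^{d+1}$. The same bound, up to a constant, then holds for the $L_1$-norm of its inverse Fourier transform, and so for its $M_p$-norm. Multiplying the two exponentials bounds $\|e^b\|_{M_p}$. Finally $\|e^b\|_{C^\delta}\le1+B$, since $e^z$ is $1$-Lipschitz on $\{\Re z\le0\}$.
\end{proof}

\section{Proof of Theorem \ref{kerthm}}\label{seck}

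For $c>0$ and a Borel function $b(t,s,\xi)$ write
$$
k[b,c](t,s,\xi):=\tau^{-1/2}\,b(t,s,c\tau^{1/\gamma}\xi).
$$
The point of the following lemma is that the smoothness of $b$ enters only through a logarithm.

\begin{lemma}\label{loglemma}
Let $p,q\in(2,\infty)$ and let $L\ge1$ be an integer. Suppose that each $b(t,s,\cdot)$ is supported in $\{1/4\le|\xi|\le4\}$ and satisfies
$$
\|b(t,s,\cdot)\|_{M_p}\le B,\qquad\|b(t,s,\cdot)\|_{C^{d+1}}\le2^LB .
$$
Then $\cN_{q,p}(k[b,c])\le N(d,\gamma,p,q)B\sqrt L$.
\end{lemma}

\begin{proof}
Put $\rho=\rho(\tau):=c\tau^{1/\gamma}$ and $I_j:=\{\tau:2^j\le\rho<2^{j+1}\}$. Each $I_j$ has the form $[\tau_j,2^\gamma\tau_j)$. Take $\zeta\in C_0^\infty(\fR^d\setminus\{0\})$ equal to $1$ on $\{1/4\le|\xi|\le4\}$. Suppressing the dependence on $t$, set
$$
F(\tau):=\zeta(\rho D)f(t-\tau),\qquad U(\tau):=b(t,t-\tau,\rho D)F(\tau)=\kappa_\tau*F(\tau).
$$
The bound on the derivatives of $b$ gives
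\begin{equation}\label{kappa}
|\kappa_\tau(x)|+\rho|\nabla\kappa_\tau(x)|\le N2^LB\,\rho^{-d}(1+|x|/\rho)^{-d-1}.
\end{equation}
For $J\subset(0,\infty)$ write $|W|_J:=(\int_J|W(\tau)|^2d\tau/\tau)^{1/2}$, and define
$$
G:=|U|_{(0,\infty)}=\cG_{k[b,c]}f,\qquad S:=|F|_{(0,\infty)},\qquad V:=\sup_j|U|_{I_j}.
$$

\emph{Step 1.} We claim that for each fixed $t$, with the sharp function taken in $x$,
\begin{equation}\label{sharpest}
G^\sharp\le NB\,(\bM_xS^2)^{1/2}+\sqrt{2L+1}\;\bM_xV .
\end{equation}
Let $Q\ni x_0$ be a ball with radius in $[2^l,2^{l+1})$. Put $J_+:=\bigcup_{j>l+L}I_j$ and $J_-:=\bigcup_{j<l-L}I_j$. The number $c_Q:=|U(\cdot,x_0)|_{J_+}$ is finite, because $f$ has compact support in time. Split
$$
U=U_1+U_2,\qquad U_1(\tau):=\kappa_\tau*(I_{3Q}F(\tau)).
$$
There are $2L+1$ indices $j$ with $|j-l|\le L$. So for $x\in Q$,
\begin{equation}\label{split}
\begin{split}
|G(x)-c_Q|\le{}&|U(\cdot,x)-U(\cdot,x_0)|_{J_+}+|U_2(\cdot,x)|_{J_-}\\
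&+|U_1(\cdot,x)|_{J_-}+\sqrt{2L+1}\,V(x).
\end{split}
\end{equation}

Let $w_i(z):=2^{-id}(1+2^{-i}|z|)^{-d-1}$, $x\in Q$ and $\tau\in I_j$. By \eqref{kappa},
\begin{align*}
|\kappa_\tau(x-z)-\kappa_\tau(x_0-z)|&\le NB\,2^{L-|j-l|}\,w_j(x_0-z)&&\text{if } j>l+L,\\
|\kappa_\tau(x-z)|&\le NB\,2^{L-|j-l|}\,w_l(x_0-z)&&\text{if } j<l-L,\ z\notin3Q .
\end{align*}
For all $i$ and $j$, the Cauchy-Schwarz inequality gives
$$
\int_{I_j}\big(w_i*|F(\tau)|(x_0)\big)^2\frac{d\tau}\tau\le N\,w_i*S^2(x_0)\le N\,\bM_xS^2(x_0).
$$
Since $\sum_{|j-l|>L}4^{L-|j-l|}\le1$, the first two terms on the right of \eqref{split} are at most $NB(\bM_xS^2(x_0))^{1/2}$. For the third term we use $|b|\le B$ and Plancherel's theorem:
$$
\frac1{|Q|}\int_Q|U_1(\cdot,x)|_{J_-}^2\,dx\le\frac{B^2}{|Q|}\int_{3Q}S^2\,dx\le NB^2\,\bM_xS^2(x_0).
$$
Averaging \eqref{split} over $Q$ proves \eqref{sharpest}.

By Lemma \ref{basic}(i), $G(t,\cdot)\in L_2$ for almost every $t$. As $p>2$, (F4) and the maximal theorem yield
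\begin{equation}\label{GSV}
\|G\|_{q,p}\le NB\|S\|_{q,p}+N\sqrt L\,\|V\|_{q,p}.
\end{equation}

\emph{Step 2.} Put $\zeta^*:=\zeta+\gamma^{-1}\xi\cdot\nabla\zeta$. Then $\zeta(\rho(\tau)\xi)=\tau^{-1}\int_0^\tau\zeta^*(\rho(v)\xi)dv$. Lemma \ref{auto} and (F2) give $\|S\|_{q,p}\le N\|f\|_{q,p}$, with $N$ independent of $c$.

\emph{Step 3.} Take $\tilde\zeta\in C_0^\infty(\fR^d\setminus\{0\})$ equal to $1$ on the supports of $\zeta(v\,\cdot)$, $1\le v\le2$. Put $f_j(s):=\tilde\zeta(2^jD)f(s)$ and $h_j(s):=\|f_j(s)\|_p^2$. For $\tau\in I_j$ we have $U(\tau)=b(t,t-\tau,\rho D)f_j(t-\tau)$. So by Minkowski's inequality,
$$
\big\||U|_{I_j}\big\|_p^2\le B^2\int_{I_j}h_j(t-\tau)\frac{d\tau}\tau\le NB^2\,\bM_th_j(t).
$$
Since $V^p\le\sum_j|U|_{I_j}^p$, (F4) in $L_{q/2}(\fR;\ell_{p/2})$ gives
$$
\|V\|_{q,p}\le NB\Big\|\Big(\sum_j\|f_j(\cdot)\|_p^p\Big)^{1/p}\Big\|_{L_q(\fR)}\le NB\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{q,p}\le NB\|f\|_{q,p}.
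$$
The last two steps use $p\ge2$ and (F2). Inserting Steps 2 and 3 in \eqref{GSV} completes the proof.
\end{proof}

\begin{lemma}\label{piece}
Let $(q,p)$ be admissible with $p<r\le\infty$. Suppose that each $b(t,s,\cdot)$ is supported in $\{1/2\le|\xi|\le2\}$ and $\|b(t,s,\cdot)\|_{M_r^\delta}\le B$. Then
$$
\cN_{q,p}(k[b,c])\le N(d,\gamma,p,q,r,\delta)B .
$$
\end{lemma}

\begin{proof}
For $p=q=2$, Lemma \ref{basic}(i) gives the bound $B\sqrt{\gamma\log4}$. Let $p,q>2$. Mollifying in $\xi$, put $b_0:=b^{(1)}$ and $b_i:=b^{(2^{-i})}-b^{(2^{1-i})}$ for $i\ge1$. These functions are supported in $\{1/4\le|\xi|\le4\}$, and $b=\sum_ib_i$. By Lemma \ref{explemma}(i),
$$
\|b_i\|_{M_p}\le NB2^{-i\delta\vartheta},\qquad\|b_i\|_{C^{d+1}}\le NB2^{i(d+1)}.
$$
Apply Lemma \ref{loglemma} to $b_i$ with $L=(d+2)i+1$. By Lemma \ref{basic}(iii),
$$
\cN_{q,p}(k[b,c])\le NB\sum_{i\ge0}2^{-i\delta\vartheta}\sqrt{i+1}\le NB .
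$$
This is the asserted bound.
\end{proof}

To prove Theorem \ref{kerthm}, put $b_n(t,s,\xi):=\tau^{1/2}\eta(\xi)k(t,s,2^n\tau^{-1/\gamma}\xi)$. Then
\begin{equation}\label{decomp}
k[b_n,2^{-n}](t,s,\xi)=\eta(2^{-n}\tau^{1/\gamma}\xi)\,k(t,s,\xi),
\end{equation}
and these functions add up to $k$ for $\xi\ne0$. The theorem follows from Lemmas \ref{piece} and \ref{basic}(iii). \qed

\begin{remark}\label{compare}
We indicate how \cite[Theorem 2.4]{KKL} fits in; this is not used later. Let $K(t,s,x)$ satisfy Assumptions 2.1 and 2.2 of \cite{KKL}, and suppose that it is integrable in $x$ and locally absolutely continuous in $t>s$. With the constants $c_2,c_3$ of that paper, put $1/\gamma=c_2-c_3+1$ and write $K=\tau^{-1/2-d/\gamma}\kappa(t,s,\tau^{-1/\gamma}x)$. The algebraic relations imposed there make all the bounds invariant under this scaling. By the Cauchy-Schwarz inequality they give, for some $\varepsilon\in(0,1/2)$,
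$$
\int(1+|x|)^{1+\varepsilon}|\nabla\kappa|\,dx\le N,\qquad\int|x|\,|\partial_t\nabla K|\,dx\le N\tau^{-3/2}.
$$
The first bound implies $\int(1+|x|)^\varepsilon|\kappa|\,dx\le N$. Let $k^0(t,s):=\int K\,dx=-d^{-1}\int x\cdot\nabla K\,dx$. Then $\cF K-k^0\exp(-\tau^{2/\gamma}|\xi|^2)$ satisfies Assumption \ref{keras} with $r=\infty$ and $\delta=\varepsilon$, the $n$th term being $O(2^{-\varepsilon|n|})$. So for kernels of mean zero, neither the $L_2$ hypothesis nor the time derivative is needed.

By Minkowski's inequality, the Gaussian term is controlled by the operator on $L_{q/2}(\fR)$ with kernel $I_{s<t}|k^0(t,s)|^2$. This operator is bounded on $L_1$ by the $L_2$ hypothesis, and $|\partial_t|k^0|^2|\le N\tau^{-2}$. Its sharp function is therefore dominated by $N\bM_t$, and it is bounded on $L_{q/2}$.
\end{remark}

\section{Proofs of Theorems \ref{mainthm} and \ref{levythm}}\label{secm}

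In both theorems $|m|\le1$, the function $m(t,s,\cdot)$ is continuous away from the origin, and $\phi$ is continuous and polynomially bounded. So Lemma \ref{C0lemma}(ii) gives the necessity of $C_0<\infty$ and the lower bound $\frac13\sqrt{C_0}$. The case $p=q=2$ of the upper bounds is Lemma \ref{basic}(i), and $C_0=0$ only if $\phi\equiv0$. From now on $p,q\in(2,\infty)$, $0<C_0<\infty$ and $k:=\phi^{1/2}m$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Choose $\theta>0$ so small that \eqref{theta} defines exponents $p_1\in(p,r)$ and $q_1\in(q,\infty)$. Fix $r_1\in(p_1,r)$. Write $m=m_0m_1$ according to $\psi=\psi_0+\psi_1$, and set
$$
k_n(t,s,\xi):=\eta(2^{-n}\tau^{1/\gamma}\xi)\,k(t,s,\xi),\qquad n\in\bZ .
$$

We first bound $\cN_{q_1,p_1}(k_n)$. Given $s<t$, let $R:=2^n\tau^{-1/\gamma}$ and
$$
g_n(t,s,\xi):=\tilde\eta(\xi)\int_s^t\psi_1(v,R\xi)\,dv .
$$
Divide $[s,t]$ into at most $1+2^{(n+1)\gamma}$ intervals of length at most $(2R)^{-\gamma}$. On each of them apply \eqref{intcond} with $R/2$, $R$ and $2R$. This gives $\|g_n\|_{M_r^\delta}\le N\Lambda(1+2^{n\gamma})$. Also $\Re g_n\le0$. As in \eqref{decomp},
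$$
k_n=m_0\cdot k[b_n,2^{-n}],\qquad b_n:=2^{n\gamma/2}|\xi|^{\gamma/2}\eta(\xi)\,e^{g_n}.
$$
By Lemma \ref{explemma}(ii), $\|b_n\|_{M_{r_1}^\delta}\le N2^{n\gamma/2}(1+2^{n\gamma})^\beta$. Lemmas \ref{shear} and \ref{piece} now give
\begin{equation}\label{poly}
\cN_{q_1,p_1}(k_n)\le N2^{n\gamma/2}(1+2^{n\gamma})^\beta .
\end{equation}

On the support of $k_n$ we have $\tau\phi(\xi)\ge2^{(n-1)\gamma}$. By Lemmas \ref{basic}(i) and \ref{C0lemma}(i),
\begin{equation}\label{decay}
\cN_{2,2}(k_n)^2\le e\int_{2^{(n-1)\gamma}}^\infty e^{-z/(eC_0)}dz=e^2C_0\exp\Big(-\frac{2^{(n-1)\gamma}}{eC_0}\Big).
\end{equation}
Combining \eqref{poly} and \eqref{decay} by Lemma \ref{basic}(ii) and (iii), we obtain
$$
\cN_{q,p}(k)\le N\sum_{n\in\bZ}\big[2^{n\gamma/2}(1+2^{n\gamma})^\beta\big]^{1-\theta}\exp\Big(-\frac{\theta\,2^{(n-1)\gamma}}{2eC_0}\Big).
$$
The series converges at both ends, and its sum depends only on the stated quantities.
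\end{proof}

For general $\lambda$ the dyadic decomposition is not available, and it would make the constants depend on $d$. We use the semigroup generated by $-\lambda(D)$ instead.

\begin{proof}[Proof of Theorem \ref{levythm}]
Replacing $\lambda$ by $C_0^{-1/a}\lambda$ divides $k$ by $\sqrt{C_0}$, so we may assume $C_0=1$. Choose $\theta=\theta(p,q)>0$ so that \eqref{theta} defines $p_1,q_1\in(2,\infty)$. Then choose an integer $n=n(p,q,a)$ with $n\theta>a/2$.

Let $h(y):=y^ne^{-y}$. For $y\ge0$,
$$
\int_0^\infty u^{a/2}h(y/u)\frac{du}u=\Gamma(n-a/2)\,y^{a/2}.
$$
Taking $y=\tau^{1/a}\lambda(\xi)$, so that $y^{a/2}=(\tau\phi)^{1/2}$, we get
\begin{equation}\label{repr}
k=\frac1{\Gamma(n-a/2)}\int_0^\infty u^{a/2}k_u\,\frac{du}u,\qquad k_u:=\tau^{-1/2}\,h\big(\tau^{1/a}\lambda(\xi)/u\big)\,m(t,s,\xi).
\end{equation}

The operators $P_v=e^{-v\lambda(D)}$ are convolutions with symmetric probability measures, so they form a symmetric diffusion semigroup. We have
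$$
h(\tau^{1/a}\lambda/u)=\frac1\tau\int_0^\tau h^*(v^{1/a}\lambda/u)\,dv,\qquad h^*(y):=\Big(1+\frac na\Big)y^ne^{-y}-\frac1a\,y^{n+1}e^{-y}.
$$
Use (F3) for $n$ and $n+1$, with $v^{1/a}/u$ as the new variable. It shows that $\omega^*(v,\xi)=h^*(v^{1/a}\lambda(\xi)/u)$ satisfies the hypothesis of Lemma \ref{auto} in $L_{p_1}$, with $E=N(p_1,n,a)$. By Lemmas \ref{auto} and \ref{shear},
$$
\cN_{q_1,p_1}(k_u)\le N(p,q,a)\qquad\text{for all }u>0 .
$$
On the other hand, Lemmas \ref{basic}(i) and \ref{C0lemma}(i), with the substitution $z=\tau\phi(\xi)$, give
$$
\cN_{2,2}(k_u)^2\le e\int_0^\infty h(z^{1/a}/u)^2\,e^{-z/e}\,\frac{dz}z\le N(n,a)\,(1\wedge u^{-2n}).
$$
Here the bound $1$ comes from dropping $e^{-z/e}$, and the bound $u^{-2n}$ from $h(y)\le y^n$. By Lemma \ref{basic}(ii), $\cN_{q,p}(k_u)\le N(p,q,a)(1\wedge u^{-n\theta})$. Since $0<a/2<n\theta$, \eqref{repr} and Lemma \ref{basic}(iii) yield
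$$
\cN_{q,p}(k)\le N(p,q,a)\int_0^\infty u^{a/2}(1\wedge u^{-n\theta})\frac{du}u\le N(p,q,a).
$$
None of these constants depends on $d$, $\psi$ or $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{sharpthm}}\label{secs}

Both parts rely on the fact that \eqref{LP} controls the resolvent.

\begin{lemma}\label{resolvent}
Let $\psi=\psi(\xi)$ satisfy $\Re\psi\le0$. Suppose that \eqref{LP} holds with $\phi=|\xi|^\gamma$ for some admissible $(q,p)$. Then the functions $v_R:=\tilde\eta/(1-\psi_R)$, $R>0$, are bounded in $M_p$.
\end{lemma}

\begin{proof}
Let $\cN$ be the constant in \eqref{LP} and $k_\tau:=|\xi|^{\gamma/2}e^{\tau\psi}$. Take $f(s,x)=h(s)g(x)$, where $0\le h\le1$, $h=1$ on $[0,2T]$ and $h=0$ outside $[-T,3T]$. Keeping only $t\in[T,2T]$ and $\tau\le T$, and then letting $T\to\infty$, we find
$$
\Big\|\Big(\int_0^\infty|k_\tau(D)g|^2d\tau\Big)^{1/2}\Big\|_p\le4^{1/q}\cN\|g\|_p\le2\cN\|g\|_p .
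$$
For $z>0$ the function $z^{1/2}e^{-z\tau}$ has norm less than $1$ in $L_2(0,\infty)$. By the Cauchy-Schwarz inequality, the multiplier
$$
\int_0^\infty z^{1/2}e^{-z\tau}k_\tau\,d\tau=\frac{z^{1/2}|\xi|^{\gamma/2}}{z-\psi(\xi)}
$$
has $M_p$-norm at most $2\cN$. Take $z=R^\gamma$, replace $\xi$ by $R\xi$, and multiply by the test function $\tilde\eta|\xi|^{-\gamma/2}$.
\end{proof}

\begin{proof}[Proof of (i)]
Sufficiency follows from Theorem \ref{mainthm}, used with a multiplier exponent between $p$ and $r$.

Conversely, suppose that \eqref{LP} holds for all $p\in(2,r)$. In the present case $C_0=\sup_{\xi\ne0}|\xi|^\gamma/(2|\Re\psi(\xi)|)$, so Lemma \ref{C0lemma}(ii) gives the ellipticity.

Let $2<p<p_1<r$. The functions $\psi_R$ are uniformly bounded and uniformly $\delta$-H\"older on $\{1/8\le|\xi|\le8\}$, and $|1-\psi_R|\ge1$. Together with Lemma \ref{resolvent}, this shows that $v_R$ is bounded in $M^\delta_{p_1}$. By (F1), so are $\Re v_R$ and $\Im v_R$. Moreover $c\le|v_R|\le1$ on the support of $\eta$, with $c>0$ independent of $R$.

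Take $\Phi\in C_0^\infty(\fR^2)$ with $\Phi(z)=1/z$ for $c\le|z|\le1$, where $\fR^2$ is identified with the complex plane. Then $\eta\psi_R=\eta-\eta\,\Phi(v_R)$, and
$$
\Phi(v_R)=\frac1{(2\pi)^2}\int_{\fR^2}\cF\Phi(y)\exp\big(iy_1\Re v_R+iy_2\Im v_R\big)\,dy .
$$
By Lemma \ref{explemma}(ii), the exponential has $M_p$-norm at most $N(1+|y|)^\beta$. Since $\cF\Phi$ decays rapidly, $\sup_R\|\eta\psi_R\|_{M_p}<\infty$.
\end{proof}

\begin{proof}[Proof of (ii)]
We first construct a real function $g\in\cC^\sigma\setminus M_p$ supported in $\{1/2<|\xi|<2\}$, starting from a classical example in the theory of Fourier series. The Rudin-Shapiro polynomials $P_n(y)=\sum_{0\le j<2^n}\pm e^{ijy}$ satisfy $|P_n|\le2^{(n+1)/2}$. Put
$$
g_0(\xi):=\sum_{n\ge0}2^{-n(\sigma+d/2)}\prod_{l=1}^de^{i2^n\xi^l}P_n(\xi^l).
$$
The $n$th term has frequencies in $[2^n,2^{n+1})^d$ and is bounded by $2^{d/2}2^{-n\sigma}$. Hence $g_0\in\cC^\sigma$. That term has $2^{nd}$ Fourier coefficients, each of modulus $2^{-nd/p'}$, because $\sigma+d/2=d/p'$. So the Fourier coefficients of $g_0$ are not in $\ell_{p'}$.

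Take $\chi\in C_0^\infty(\fR^d)$ whose $2\pi\bZ^d$-translates add up to $1$, and let $\kappa:=\cF^{-1}(\chi g_0)$. The Fourier coefficients of $g_0$ are the numbers $\kappa(-j)$, $j\in\bZ^d$. Let $\Theta$ be a Schwartz function with $\cF\Theta=1$ on the support of $\chi$. If $\chi g_0$ belonged to $M_p=M_{p'}$, then $\kappa=(\chi g_0)(D)\Theta$ would lie in $L_{p'}$. From $\kappa=\kappa*\Theta$ and H\"older's inequality we would get $\sum_j|\kappa(j)|^{p'}\le N\|\kappa\|_{p'}^{p'}<\infty$, a contradiction. Thus $\chi g_0\notin M_p$.

By a smooth partition of unity, some piece of $\chi g_0$ supported in a ball of radius $1/4$ is not in $M_p$. Translating this piece and taking its real or its imaginary part, we obtain $g$.

Now define $\psi$ by
$$
\frac1{1-\psi(\xi)}=\frac1{1+|\xi|^\gamma}+\varepsilon g(\xi).
$$
For small $\varepsilon>0$, the function $\psi$ is real and $\psi\le-|\xi|^\gamma/2$. It equals $-|\xi|^\gamma$ off the support of $g$. It is locally in $\cC^\sigma$ away from the origin, since composition with smooth functions preserves this class. Hence $\sup_R\|\eta\psi_R\|_{\cC^\sigma}<\infty$. But $v_1=\tilde\eta/(1+|\xi|^\gamma)+\varepsilon g$ is not in $M_p$. By Lemma \ref{resolvent}, \eqref{LP} fails.
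\end{proof}

\end{document}
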